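\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Minimum degree $t$ does not force an immersion of $K_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Yepremyan asked whether every graph of minimum degree $t$ contains an immersion of $K_t$. We show that the answer is negative, even asymptotically: there are regular graphs of degree $(1.04-o(1))t$ with no such immersion.

We also prove that the asymptotic failure can only be caused by small dense subgraphs. A graph of large minimum degree $d$ contains either an immersion of a clique of order at least $(1-\ep)d$, or a subgraph with $O_\ep(d)$ vertices and average degree at least $(1-\ep)d$.
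\end{abstract}

\section{Introduction}
An \emph{immersion} of $K_t$ in a graph $G$ consists of $t$ distinct \emph{core vertices} and ${t\choose 2}$ edge-disjoint paths, one joining each pair of core vertices. All graphs here are finite and simple. Lescure and Meyniel~\cite{L-M} and Abu-Khzam and Langston~\cite{A-L} conjectured that every graph of chromatic number $t$ contains an immersion of $K_t$. (Lescure and Meyniel also require that no core vertex lies inside a path.) This analogue of Hadwiger's conjecture has mostly been approached through the minimum degree.

Let $f(t)$ be the least integer such that every graph of minimum degree at least $f(t)$ contains an immersion of $K_t$. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{D-D-F} proved that $f(t)\le 200t$, and Dvo\v{r}\'ak and Yepremyan~\cite{D-Y} lowered this to $11t+7$. The best published bound that we know of is due to Gauthier, Le and Wollan~\cite{G-L-W}.

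\begin{theorem}\label{thm-GLW}
Every graph of minimum degree at least $7t+7$ contains an immersion of $K_t$.
\end{theorem}

Clearly $f(t)\ge t-1$, and equality holds for $t\le 7$, see~\cite{L-M,D-K-M-O}. For larger $t$ it does not: an example of Seymour (see~\cite{D-D-F}) and the constructions of Collins and Heenehan~\cite{C-H} give $f(t)\ge t$ for all $t\ge 8$. We are not aware of any better lower bound.

Dvo\v{r}\'ak and Yepremyan~\cite{D-Y} asked whether minimum degree $t$ is always enough. A positive answer would give the conjecture of Abu-Khzam and Langston with one extra colour. The main evidence for it is a theorem of Liu, Wang and Yang~\cite{L-W-Y}: for every fixed bipartite graph $F$, an $F$-free graph of average degree $d$ contains an immersion of a clique of order $(1-o(1))d$.

We answer the question in the negative, with a gap that is linear in $t$.

\begin{theorem}\label{thm-example}
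For every integer $k\ge 1$ there is a $(52k-1)$-regular graph on $110k$ vertices with no immersion of $K_{50k}$. Consequently
$$f(t)\ge 52\lfloor t/50\rfloor=(1.04-o(1))t.$$
\end{theorem}

In particular, a greedy colouring along a degeneracy ordering cannot prove the colouring conjectures even asymptotically.

The graphs in Theorem~\ref{thm-example} are made of dense blocks whose order is linear in the degree. Our second result shows that such a block is present in every example with a linear gap.

\begin{theorem}\label{thm-min}
For every $0<\ep<1/2$ there is a $C$ such that, for all integers $d\ge C$, every graph of minimum degree at least $d$ contains either an immersion of $K_{\lceil(1-\ep)d\rceil}$, or a subgraph with at most $Cd$ vertices and average degree at least $(1-\ep)d$.
\end{theorem}

The same method applies under an average degree condition, with a weaker second alternative.

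\begin{theorem}\label{thm-avg}
For every $0<\ep<1/2$ there is a $C$ such that, for all integers $d\ge C$, every graph of average degree at least $d$ contains either an immersion of $K_{\lceil(1-\ep)d\rceil}$, or a subgraph with at most $Cd$ vertices and average degree at least $\ep d/20$.
\end{theorem}

For a fixed bipartite graph $F$, an $F$-free graph on at most $Cd$ vertices has average degree $o(d)$, see~\cite{K-S-T}. Thus Theorem~\ref{thm-avg} extends the theorem of Liu, Wang and Yang to all graphs without small dense subgraphs.

The proofs of Theorems~\ref{thm-min} and~\ref{thm-avg} adapt the approach of Balogh, Liu and Sharifzadeh~\cite{B-L-S} to clique subdivisions in $C_6$-free graphs. They pass to a sublinear expander of Koml\'os and Szemer\'edi~\cite{K-Sz-1,K-Sz-2} with threshold of order $d^2$, choose more core vertices than they need, and discard those whose surroundings become congested. In their setting the forbidden cycles create room around each core vertex. For edge-disjoint paths, we show that there is enough room as soon as the expander has many more than $d$ vertices. This leaves only blocks of order $O(d)$, and there the statement turns out to be false. The proof of Theorem~\ref{thm-example} is a direct edge count and does not use expanders.

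\medskip

\noindent\textbf{Notation:} The \emph{volume} of a set $X$ of vertices of a graph $H$ is $\vol(X):=\sum_{x\in X}\deg_H(x)$, and $\vol(H):=2e(H)$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $\de(H)$ for the minimum degree of $H$. For a real number $a$, let $a_+:=\max\{a,0\}$. Logarithms are natural.

\section{Preliminaries}
Let $T$ be the set of core vertices of a clique immersion in $G$, and let $X\subseteq V(G)$. Every path joining $T\cap X$ to $T\setminus X$ uses an edge leaving $X$, so
\begin{equation}\label{eq-cut}
e(X,V(G)\setminus X)\ge |T\cap X|\cdot|T\setminus X|.
\end{equation}
Our examples will violate~\eqref{eq-cut} for every choice of $T$.

For the positive results we use an edge version of sublinear expansion. Related notions were applied to immersions in~\cite{L-W-Y,G-L}.

\medskip

\noindent\textbf{$(\ga,d)$-expander:} For $0<\ga<1$ and $d\ge 1$, put
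$$\phi(x):=\frac{\ga}{\left(2+\log\max\{1,x/d^2\}\right)^2}.$$
Then $\phi(x)$ is non-increasing and $x\phi(x)$ is non-decreasing for $x\ge 0$. We call $H$ a \emph{$(\ga,d)$-expander} if
$$e(X,V(H)\setminus X)\ge \phi(\vol(X))\vol(X)\quad\mbox{whenever}\quad \vol(X)\le \vol(H)/2.$$

The following lemma is a variant of the expander theorem of~\cite{K-Sz-1,K-Sz-2}. We need a partition, rather than a single subgraph, in order to keep track of individual degrees.

\begin{lemma}\label{lem-partition}
Let $0<\ga<1$, $d\ge 1$ and $\de(G)\ge d/2$. Then $V(G)$ has a partition with at most $3\ga e(G)$ edges between different parts, such that every part either has at most $2d$ vertices or induces a $(\ga,d)$-expander of minimum degree at least $\ga d/8$.
\end{lemma}

Lemma~\ref{lem-partition} reduces Theorems~\ref{thm-min} and~\ref{thm-avg} to the next statement.

\begin{theorem}\label{thm-expander}
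Let $0<\ep<1/2$, $\ga=\ep/100$ and $D=16/\ep^2$. There is a $C_0$ such that the following holds for all integers $d\ge C_0$. Let $H$ be a $(\ga,d)$-expander with $\de(H)\ge\ga d/8$ and $\nu:=\vol(H)\ge C_0d^2$. Suppose that the set
$$W:=\left\{x\in V(H): (1-\ep/2)d\le \deg_H(x)\le \frac{\nu}{Dd}\right\}$$
has volume at least $\ep\nu/8$. Then $H$ contains an immersion of $K_{\lceil(1-\ep)d\rceil}$.
\end{theorem}

Our last tool is the asymmetric form of the Lov\'asz Local Lemma (see~\cite{M-R}).

\begin{theorem}\label{thm-LLL}
Consider a finite family of events, each of probability at most $1/8$. Suppose that each event is mutually independent of all the others, apart from a subfamily whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

We prove Theorem~\ref{thm-example} in Section~\ref{sec-example}. Section~\ref{sec-reduction} contains the proof of Lemma~\ref{lem-partition} and derives Theorems~\ref{thm-min} and~\ref{thm-avg} from Theorem~\ref{thm-expander}, which is proved in Section~\ref{sec-expander}. We close with some remarks in Section~\ref{sec-remarks}.

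\section{Proof of Theorem~\ref{thm-example}}\label{sec-example}
Like Collins and Heenehan~\cite{C-H}, we start from nearly complete blocks and raise their low degrees by edges that leave the block. The new feature is that the missing edges of a block run between a large clique $A$ and a small clique $B$. Only the vertices of $B$ then need outside edges, and those edges do little to connect $B$ to $A$.

\medskip

\noindent\textbf{Construction:} Take disjoint sets $A_1,\ldots,A_5$ of size $8k$ and $B_1,\ldots,B_5$ of size $3k$. Put $A:=\bigcup_i A_i$ and $B:=\bigcup_i B_i$, so that $|A|=40k$ and $|B|=15k$. A \emph{block} is the complete graph on $A\cup B$ with all edges between $A_i$ and $B_i$ removed, for each $1\le i\le 5$. Let $G$ consist of two disjoint blocks, on $A\cup B$ and $A'\cup B'$, together with any $5k$-regular bipartite graph between $B$ and $B'$.

\medskip

A vertex of $A$ has $40k-1$ neighbours in $A$ and $12k$ in $B$. A vertex of $B$ has $32k$ neighbours in $A$, $15k-1$ in $B$ and $5k$ in $B'$. Hence $G$ is $(52k-1)$-regular, and it has $110k$ vertices.

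Suppose that $G$ contains an immersion of $K_{50k}$, and let $T$ be its set of core vertices. By symmetry we may assume that $\tau:=|T\cap(A\cup B)|\ge 25k$. Define
$$y:=|T\setminus A|\quad\quad\mbox{and}\quad\quad z:=|T\cap B|\le y.$$

\begin{claim}\label{claim-y}
We have $10k\le y\le 17k$.
\end{claim}
\begin{proof}
The lower bound holds because $|A|=40k$. Exactly $75k^2$ edges join the two blocks, so~\eqref{eq-cut} gives $\tau(50k-\tau)\le 75k^2$. The left-hand side is decreasing for $\tau\ge 25k$ and equals $96k^2$ at $\tau=48k$. Thus $\tau>48k$. Since $|B|=15k$, we get $|T\cap A|>33k$, and so $y<17k$.
\end{proof}

Now let $X:=A\cup(B\setminus T)$. The edges leaving $X$ are of three kinds:

(i) $32kz$ edges from $A$ to $T\cap B$;

(ii) $(15k-z)z$ edges from $B\setminus T$ to $T\cap B$;

(iii) $5k(15k-z)$ edges from $B\setminus T$ to $B'$.

\noindent Their total number is $75k^2+42kz-z^2$. This expression is increasing for $z\le 21k$, and $z\le y\le 17k$, so it is at most $75k^2+42ky-y^2$. On the other hand $T\cap X=T\cap A$, so exactly $y$ core vertices lie outside $X$. By~\eqref{eq-cut},
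$$y(50k-y)\le 75k^2+42ky-y^2.$$
Hence $8y\le 75k$, which contradicts Claim~\ref{claim-y}. Thus $G$ has no immersion of $K_{50k}$.

For $t\ge 50$ take $k=\lfloor t/50\rfloor$. Then $G$ has no immersion of $K_t$, so $f(t)\ge 52k$. For $t<50$ the bound is trivial. This proves Theorem~\ref{thm-example}.

\section{Reduction to a large expander}\label{sec-reduction}

\begin{proof}[Proof of Lemma~\ref{lem-partition}]
Write $w(X):=\sum_{x\in X}\deg_G(x)$ and $\psi(x):=x\phi(x)$. Start with the partition that has one part. As long as there is a part $S$ with $w(S)>d^2$ and a set $X\subseteq S$ with
$$w(X)\le w(S)/2\quad\quad\mbox{and}\quad\quad e(X,S\setminus X)<\psi(w(X)),$$
replace $S$ by $X$ and $S\setminus X$, and charge $\phi(w(X))\deg_G(x)$ to every $x\in X$. The total charge is at least the number of edges between different parts.

Fix a vertex $x$ and consider the successive sets $X$ for which it is charged. The value $w(X)$ drops by a factor of at least $2$ each time. Only the last set can have $w(X)\le d^2$, since such a part is never split again. So the total charge on $x$ is at most
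$$\ga\deg_G(x)\left(\frac14+\sum_{j\ge 0}\frac{1}{(2+j\log 2)^2}\right)\le \ga\deg_G(x)\left(\frac12+\frac{1}{2\log 2}\right)\le\frac32\ga\deg_G(x).$$
Summing over $x$, at most $3\ga e(G)$ edges join different parts.

Let $S$ be a final part with more than $2d$ vertices. Then $w(S)>d^2$, so every $X\subseteq S$ satisfies
$$e(X,S\setminus X)\ge\psi\left(\min\{w(X),w(S\setminus X)\}\right).$$
The function $\psi$ is non-decreasing, and $w$ is at least the volume in $G[S]$. Hence $G[S]$ is a $(\ga,d)$-expander. Taking $X$ to be a single vertex gives $\de(G[S])\ge\psi(d/2)=\ga d/8$.
\end{proof}

For the next two proofs, let $\ga$, $D$ and $C_0$ be as in Theorem~\ref{thm-expander}, and set $C:=\max\{2C_0,10D\}$.

\begin{proof}[Proof of Theorem~\ref{thm-min}]
Delete edges from the given graph $G$ as long as the minimum degree stays at least $d$. Afterwards every edge has an end of degree exactly $d$, so $e(G[S])\le d|S|$ for all $S\subseteq V(G)$. Apply Lemma~\ref{lem-partition}. At most $3\ga d|V(G)|$ edges join different parts, so there is a part $S$ with at most $6\ga d|S|$ edges leaving it. Put $H:=G[S]$, $n:=|S|$ and $\nu:=\vol(H)$. Then
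$$(1-6\ga)dn\le\nu\le 2dn.$$
If $n\le Cd$, then $H$ is the required subgraph.

Otherwise $H$ is a $(\ga,d)$-expander with $\de(H)\ge\ga d/8$ and $\nu\ge C_0d^2$. A vertex with $\deg_H(x)<(1-\ep/2)d$ sends more than $\ep d/2$ edges out of $S$, so there are at most $12\ga n/\ep=0.12n$ such vertices. Fewer than $Dd\le n/10$ vertices have degree above $\nu/(Dd)$. Thus the set $W$ of Theorem~\ref{thm-expander} has at least $3n/4$ vertices, each of degree at least $3d/4$. So $\vol(W)\ge\nu/4$, and Theorem~\ref{thm-expander} gives the immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-avg}]
Pass to a subgraph with average degree at least $d$ and minimum degree at least $d/2$, and apply Lemma~\ref{lem-partition} to it. Some part induces a graph $H$ of average degree at least $(1-3\ga)d$. Let $n:=|V(H)|$ and $\nu:=\vol(H)$. If $n\le Cd$ we are done, so assume that $n>Cd$. Then $H$ is a $(\ga,d)$-expander with $\de(H)\ge\ga d/8$ and $\nu\ge C_0d^2$.

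The vertices of degree less than $(1-\ep/2)d$ have total volume at most
$$(1-\ep/2)dn\le\frac{1-\ep/2}{1-3\ga}\,\nu\le(1-\ep/4)\nu.$$
Let $Y$ be the set of vertices of degree more than $\nu/(Dd)$, so $|Y|<Dd$.

\medskip

\noindent\textbf{Case 1:} $\vol(Y)\le\ep\nu/8$. Then $\vol(W)\ge\ep\nu/8$, and Theorem~\ref{thm-expander} applies.

\medskip

\noindent\textbf{Case 2:} $\vol(Y)>\ep\nu/8$. On average, a vertex of $H$ has $\vol(Y)/n\ge\ep d/10$ neighbours in $Y$. Let $U$ consist of the $\lceil Dd\rceil$ vertices with the most neighbours in $Y$. Then $H[U\cup Y]$ has at most $2|U|\le Cd$ vertices and at least $\ep d|U|/20$ edges. Its average degree is therefore at least $\ep d/20$.
\end{proof}

\section{Immersions in a large expander}\label{sec-expander}
This section proves Theorem~\ref{thm-expander}. Let $H$, $\nu$ and $W$ be as in its statement. All degrees are taken in $H$, and implicit constants depend only on $\ep$. Set
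$$M:=\nu/d^2,\quad\quad s:=\lceil(1-\ep/2)d\rceil,\quad\quad t:=\lceil(1-\ep)d\rceil.$$
Both $M$ and $d$ are at least $C_0$, which we take to be sufficiently large.

In place of the balls and the greedy connections of~\cite{B-L-S}, we send out random walks from the core vertices. This handles all values of $M$ at once. Routing by random walks in expanders goes back to Broder, Frieze and Upfal~\cite{B-F-U}, and the Local Lemma was used for disjoint paths by Leighton, Rao and Srinivasan~\cite{L-R-S}.

\subsection{Spreading out from an edge}
For an oriented edge $\alpha=xy$, the \emph{walk from $\alpha$} is the following random sequence. We have $X_0=x$ and $X_1=y$, and $X_2$ is a uniformly random neighbour of $y$. For $m\ge 2$, the vertex $X_{m+1}$ equals $X_m$ with probability $1/2$, and is otherwise a uniformly random neighbour of $X_m$. For $m\ge 2$ put
$$p_m(z):=\frac{\bP[X_m=z]}{\deg(z)}.$$
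For a function $h$ on $V(H)$, define
$$\|h\|^2:=\sum_z h(z)^2\deg(z)\quad\quad\mbox{and}\quad\quad \cE(h):=\sum_{zz'\in E(H)}(h(z)-h(z'))^2.$$

The next lemma is proved by the spectral profile method, see Goel, Montenegro and Tetali~\cite{G-M-T}. We give the details because the number of steps must not depend on $d$ when $M$ is fixed.

\begin{lemma}\label{lem-walk}
There is an integer $\ell\ge 2$ with $\ell=O(\log^5M)$ such that, for the walk from any oriented edge,

(i) $\sum_z\left|\bP[X_\ell=z]-\deg(z)/\nu\right|\le 1/2$;

(ii) $\sum_{m=2}^{\ell}\|p_m\|=O(1/d)$.
\end{lemma}
\begin{proof}
First let $h\ge 0$ be a function whose support has volume at most $\min\{v,\nu/2\}$, for some $v>0$. Apply the expansion property to the level sets of $h^2$, and then the Cauchy--Schwarz inequality. This gives
$$\phi(v)\|h\|^2\le\sum_{zz'\in E(H)}|h(z)^2-h(z')^2|\le\sqrt{2\cE(h)}\,\|h\|,$$
and therefore
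\begin{equation}\label{eq-cheeger}
\cE(h)\ge\phi(v)^2\|h\|^2/2.
\end{equation}

Put $u_m:=\|p_m-1/\nu\|^2=\|p_m\|^2-1/\nu$. Fix $m$ with $u_m>0$, and write $p=p_m$ and $u=u_m$. We claim that
\begin{equation}\label{eq-nash}
\cE(p)\ge\phi(4/u)^2u/4.
\end{equation}
If $u\ge 8/\nu$, let $h:=(p-u/4)_+$. Since $\sum_z p(z)\deg(z)=1$, the support of $h$ has volume at most $4/u\le\nu/2$. Also $h^2\ge p^2-up/2$, so $\|h\|^2\ge u/2$. As $\cE(p)\ge\cE(h)$, inequality~\eqref{eq-nash} follows from~\eqref{eq-cheeger}. If $u<8/\nu$, let $c$ be a median of $p$ with respect to volume. The supports of $(p-c)_+$ and $(c-p)_+$ have volume at most $\nu/2<4/u$. Applying~\eqref{eq-cheeger} to both functions gives
$$\cE(p)\ge\cE((p-c)_+)+\cE((c-p)_+)\ge\phi(4/u)^2\|p-c\|^2/2\ge\phi(4/u)^2u/2.$$
This proves~\eqref{eq-nash}.

We have $p_{m+1}=Pp_m$, where $(Ph)(z):=\frac12h(z)+\frac{1}{2\deg(z)}\sum_{z'\in N(z)}h(z')$. The operator $P$ is self-adjoint for the inner product belonging to $\|\cdot\|$, and its eigenvalues lie in $[0,1]$. Hence $\|Ph\|^2\le\langle h,Ph\rangle=\|h\|^2-\cE(h)/2$. So the sequence $u_m$ is non-increasing, and by~\eqref{eq-nash}, when $u_m>0$,
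\begin{equation}\label{eq-decay}
u_{m+1}\le u_m\left(1-\phi(4/u_m)^2/8\right).
\end{equation}
Moreover $u_2\le\|p_2\|^2\le\de(H)^{-2}\le b/d^2$, where $b:=64/\ga^2$.

For $j\ge 0$ let $I_j:=(be^{-j-1}/d^2,\,be^{-j}/d^2]$. If $u_m\in I_j$, then $4/u_m\le e^{j+1}d^2$, so $\phi(4/u_m)\ge\ga/(j+3)^2$. By~\eqref{eq-decay}, at most $8(j+3)^4/\ga^2+1$ terms of the sequence lie in $I_j$. Summing over $j\le\log(4bM)$, we find an $\ell=O(\log^5M)$, independent of the starting edge, with $u_\ell\le1/(4\nu)$. The sum in (i) is at most $\sqrt{\nu u_\ell}\le1/2$ by the Cauchy--Schwarz inequality. Finally,
$$\sum_{m=2}^{\ell}\|p_m\|\le\sum_{m\ge 2}\sqrt{u_m}+\frac{\ell}{\sqrt{\nu}}
=O\left(\frac1d\sum_{j\ge 0}(j+3)^4e^{-j/2}\right)+\frac{\ell}{d\sqrt M}=O(1/d),$$
which is (ii).
\end{proof}

From now on every walk stops at $X_\ell$. For an edge $e$, let $g_\alpha(e)$ be the expected number of times that the walk from $\alpha$ traverses $e$, in either direction. Define
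$$K(\alpha,\beta):=\sum_{e\in E(H)}g_\alpha(e)g_\beta(e).$$
Independent walks from $\alpha$ and $\beta$ share an edge with probability at most $K(\alpha,\beta)$.

\subsection{Choosing core vertices}
Choose $x_1,\ldots,x_d\in W$ independently, each with probability proportional to its degree. For each $i$, independently choose a uniformly random sequence of $s$ distinct edges at $x_i$, and orient them away from $x_i$. We call these the \emph{exits of index $i$}. Exits of different indices count as different, even if they are the same edge.

\begin{claim}\label{claim-same}
For every $i$, the sum of $K(\alpha,\beta)$ over the ordered pairs of distinct exits of index $i$ is $O(\sqrt d)$.
\end{claim}
\begin{proof}
Let $|\cdot|_2$ be the Euclidean norm for functions on $E(H)$. Write $\sum_\alpha g_\alpha=q_1+q_2+q_3$, where $\alpha$ runs over the exits of index $i$. Here $q_1$ accounts for the first steps of the walks, $q_2$ for their second steps, and $q_3$ for all later steps.

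The function $q_1$ is the indicator of $s$ edges, so $|q_1|_2=\sqrt s$. The heads of the exits are distinct, so $q_2(e)\le 2/\de(H)$ for every $e$. Since $\sum_eq_2(e)=s$, we get $|q_2|_2^2\le2s/\de(H)=O(1)$. For $m\ge2$, the step of a walk from $X_m$ to $X_{m+1}$ traverses $zz'$ with probability $(p_m(z)+p_m(z'))/2$. As a function of the edge $zz'$, this has Euclidean norm at most $\|p_m\|$. So Lemma~\ref{lem-walk}(ii) gives $|q_3|_2=O(s/d)=O(1)$.

Each $g_\alpha$ is at least $1$ on the edge $\alpha$, so $|g_\alpha|_2\ge1$. Therefore
$$\sum_{\alpha\ne\beta}K(\alpha,\beta)=\Big|\sum_\alpha g_\alpha\Big|_2^2-\sum_\alpha|g_\alpha|_2^2\le\left(\sqrt s+O(1)\right)^2-s=O(\sqrt d).\qedhere$$
\end{proof}

\begin{claim}\label{claim-different}
If $\alpha$ and $\beta$ are exits of different indices, then $\bE K(\alpha,\beta)=O(\ell^2/\nu)$.
\end{claim}
\begin{proof}
Suppose that a walk starts from an edge chosen uniformly among all $\nu$ oriented edges of $H$. Then $\bP[X_m=z]=\deg(z)/\nu$ for all $m$ and $z$, and each step traverses a given edge with probability at most $2/\nu$.

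An exit is uniform among the $\vol(W)\ge\ep\nu/8$ oriented edges with tail in $W$. Hence $\bE g_\alpha(e)\le16\ell/(\ep\nu)$ for every edge $e$, and likewise for $\beta$. The two exits are independent, and $H$ has $\nu/2$ edges. So $\bE K(\alpha,\beta)\le128\ell^2/(\ep^2\nu)$.
\end{proof}

There are at most $d^2$ exits. By the two claims, the sum of $K(\alpha,\beta)$ over all ordered pairs of distinct exits has expectation at most $\eta d^2$, where
$$\eta=O\left(\frac{1}{\sqrt d}+\frac{\log^{10}M}{M}\right).$$
By taking $C_0$ large we may assume that $\eta\le\ep^2/1600$.

\medskip

\noindent\textbf{Discarding bad core vertices:} Call an exit $\alpha$ \emph{bad} if $\sum_{\beta\ne\alpha}K(\alpha,\beta)>1/100$, where the sum is over all other exits. The expected number of bad exits is at most $100\eta d^2$. Discard the index $i$ if more than $\ep d/4$ of its exits are bad, or if $x_i=x_j$ for some $j<i$.

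The expected number of indices discarded for the first reason is at most $400\eta d/\ep\le\ep d/4$. For each $x\in W$,
$$\bP[x_i=x]=\frac{\deg(x)}{\vol(W)}\le\frac{8}{\ep Dd}=\frac{\ep}{2d}.$$
So the expected number discarded for the second reason is at most ${d\choose2}\frac{\ep}{2d}\le\ep d/4$.

Fix an outcome in which at most $\ep d/2$ indices are discarded. At least $t$ indices remain, and after relabelling we may assume that $1,\ldots,t$ are among them. The vertices $x_1,\ldots,x_t$ are distinct, and they will be our core vertices. Each of these indices has at least $s-\ep d/4\ge(1-\ep)d$ exits that are not bad, and hence at least $t$ of them.

\subsection{Connecting core vertices}
To each pair $\{i,j\}\subseteq\{1,\ldots,t\}$ assign an exit of index $i$ and an exit of index $j$. We can do this so that no bad exit is used and no exit is used twice.

Consider the walks from the two exits of one pair. By Lemma~\ref{lem-walk}(i), the distributions of their last vertices are at total variation distance at most $1/2$. So the walks can be coupled to end at the same vertex with probability at least $1/2$. Condition on this event, and call the union of the two walks the \emph{route} of $\{i,j\}$. The route contains a path from $x_i$ to $x_j$. The conditioning increases the probability of any event by a factor of at most $2$. In particular, the part of the route that starts from the exit $\alpha$ contains a given edge $e$ with probability at most $2g_\alpha(e)$.

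Choose the routes of different pairs independently. For distinct pairs $\pi$ and $\pi'$, let $F_{\pi,\pi'}$ be the event that their routes share an edge. Then
$$\bP[F_{\pi,\pi'}]\le4\sum_{\alpha}\sum_{\beta}K(\alpha,\beta),$$
where $\alpha$ runs over the two exits of $\pi$ and $\beta$ over the two exits of $\pi'$. Since the exits of $\pi$ are not bad,
$$\sum_{\pi'\ne\pi}\bP[F_{\pi,\pi'}]\le\frac{4\cdot2}{100}<\frac18\quad\quad\mbox{for every }\pi.$$
The event $F_{\pi,\pi'}$ is mutually independent of all the events that involve neither $\pi$ nor $\pi'$, and the probabilities of the remaining events sum to less than $1/4$. By Theorem~\ref{thm-LLL}, the routes can be chosen pairwise edge-disjoint. Taking a path from $x_i$ to $x_j$ inside the route of each pair $\{i,j\}$ gives an immersion of $K_t$.

\medskip

Theorem~\ref{thm-expander} follows, and with it Theorems~\ref{thm-min} and~\ref{thm-avg}.

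\section{Concluding Remarks}\label{sec-remarks}
A smaller graph already answers the original question. Remove seven vertex-disjoint stars $K_{1,3}$ from $K_{28}$. Take two copies of the resulting graph, and join the centres of the stars in one copy to those in the other by a $2$-regular bipartite graph. This gives a $26$-regular graph on $56$ vertices. Only $14$ edges join the copies, so all core vertices of an immersion of $K_{26}$ would lie in one copy, and $y\in\{5,6,7\}$ of them would be centres. Let $X$ be that copy without these $y$ centres. Then $14+23y-y^2<y(26-y)$ edges leave $X$, contradicting~\eqref{eq-cut}.

The count in Section~\ref{sec-example} excludes an immersion of $K_t$ whenever $49k\le t\le50k$ and $(t-40k)(t-42k)>75k^2$. Together with Theorem~\ref{thm-GLW}, this gives
$$1.045<\frac{52}{41+\sqrt{76}}\le\liminf_{t\to\infty}\frac{f(t)}{t}\le\limsup_{t\to\infty}\frac{f(t)}{t}\le7.$$
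We have not determined the true constant. Nor do our results decide the colouring conjectures of~\cite{L-M,A-L}: the graphs of Theorem~\ref{thm-example} have chromatic number $40k$ and contain $K_{40k}$.

\end{document}
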